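\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\oY}{{\overline Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Non-open RIM extensions]{Non-open RIM extensions for linear groups and convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner asked whether a RIM extension from a tame minimal action onto a strongly proximal action has to be open, and Li and Rong gave null counterexamples for free groups. We give null counterexamples for all countable nonamenable linear groups and all nonelementary convergence groups. Nonamenability alone is not enough: the answer is affirmative for some nonamenable residually finite groups, for some acylindrically hyperbolic groups, and for Thompson's group $T$.
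\end{abstract}

\maketitle

\section{Introduction}

Let a countably infinite group $\Gamma$ act continuously on a compact metrizable space $X$. The action is \emph{null} if its topological sequence entropy vanishes along every sequence in $\Gamma$. It is \emph{tame} if every sequence in $\Gamma$ has a subsequence converging pointwise on $X$. Nullness implies tameness. The action is \emph{strongly proximal} if every orbit closure in the space $\sM(X)$ of Borel probability measures contains a point mass. A minimal strongly proximal action is called a \emph{boundary}.

Let $\pi:X\to Y$ be a factor map between minimal actions. A \emph{relatively invariant measure} (RIM) for $\pi$ is a continuous equivariant family of measures $\mu_y\in\sM(X)$, $y\in Y$, with $\mu_y(\pi^{-1}(y))=1$. The map $\pi$ is \emph{point-distal} if some point is proximal to no other point of its fiber, and \emph{almost one-to-one} if some fiber is a singleton.

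Glasner proved that every tame minimal action has a tame minimal strongly proximal extension which maps onto a boundary by a point-distal map with a unique RIM \cite{Glasner18}. His structure theorem takes a simpler form when this map is open, and he posed the following question \cite[Problem 5.5]{Glasner18}.

\begin{problem}\label{P-open}
Is every RIM extension from a tame minimal action of $\Gamma$ onto a strongly proximal action open?
\end{problem}

For amenable $\Gamma$ the answer is affirmative, because all boundaries are trivial. Li and Rong \cite{LR} showed that it is negative for finitely generated nonabelian free groups: such a group has an effective boundary with a null minimal extension which is point-distal, has a unique RIM, and is not open. Their proof uses a profinite completion and a case analysis of reduced words. We know of no earlier counterexample for a group without a nonabelian free quotient. Our main result is the following.

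\begin{theorem}\label{T-main}
Let $\Gamma$ be a countable group which is either
\begin{enumerate}
\item a nonamenable subgroup of $\GL_n(K)$ for some field $K$, or
\item a nonelementary convergence group.
\end{enumerate}
Then there are a boundary $\Gamma\act Y$ whose kernel is the amenable radical of $\Gamma$, a null minimal action $\Gamma\act\tilde X$, and a point-distal factor map $\tilde X\to Y$ which has a unique RIM and is not open.
\end{theorem}

The amenable radical acts trivially on every boundary \cite{Furman}, so $Y$ is effective whenever $\Gamma$ has an effective boundary at all. Case (2) includes all nonelementary hyperbolic and relatively hyperbolic groups. Neither finite generation nor residual finiteness is assumed. For instance, the theorem applies to ${\rm PSL}_n(\mathbb Q)$, $n\ge2$, which has no nontrivial equicontinuous action.

For residually finite groups we also determine exactly when the answer is negative. Recall that a group is \emph{maximally almost periodic} if it embeds into a compact group.

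\begin{theorem}\label{T-RF}
Let $\Gamma$ be residually finite, or more generally maximally almost periodic. Then every nontrivial tame boundary of $\Gamma$ has a tame minimal extension which is point-distal, has a unique RIM, and is not open. Thus Problem~\ref{P-open} has a negative answer for $\Gamma$ if and only if $\Gamma$ has a nontrivial tame boundary.
\end{theorem}

One would like Theorem~\ref{T-main} to hold for every nonamenable group. This is false, even with tameness in place of nullness. One also cannot replace linear groups by residually finite groups, or convergence groups by acylindrically hyperbolic groups, and the hypothesis on $\Gamma$ in Theorem~\ref{T-RF} cannot be dropped.

\begin{theorem}\label{T-sharp}
Problem~\ref{P-open} has an affirmative answer for the following finitely generated nonamenable groups:
\begin{enumerate}
\item the wreath product $F_2\wr\Zb$ and a residually finite group mapping onto it, neither of which has a nontrivial tame boundary;
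\item Thompson's group $T$, for which the circle is an effective null boundary and every nontrivial tame minimal action is an almost one-to-one extension of the circle;
\item an acylindrically hyperbolic group all of whose tame minimal actions are trivial.
\end{enumerate}
\end{theorem}

Part (3) also bears on the question of Glasner and Megrelishvili of which groups have effective tame minimal actions \cite[Section 8]{GM18}.

Following Li and Rong, we build the extensions by a variant of a construction of McMahon \cite{McMahon}, and test nullness by the combinatorial independence of Kerr and Li \cite{KL07}. There are two new ingredients. The product with a profinite completion is replaced by a solenoid extension, defined by a real cocycle on the boundary. The analysis of words is replaced by a counting property of this cocycle, which we call flatness. Theorem~\ref{T-sharp} rests on the incompatibility of tameness with the mixing of a Bernoulli shift.

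Section~\ref{S-indep} treats independence and flatness, and Section~\ref{S-construction} contains the general construction. Theorem~\ref{T-RF} is proved in Section~\ref{S-RF}, the two cases of Theorem~\ref{T-main} in Sections~\ref{S-linear} and \ref{S-conv}, and Theorem~\ref{T-sharp} in Section~\ref{S-sharp}. All compact spaces are metrizable, and $e$ denotes the identity element of a group.

\section{Independence and flatness}\label{S-indep}

Let $\Gamma\act X$ and $A_1,A_2\subseteq X$. A set $M\subseteq\Gamma$ is an \emph{independence set} for $(A_1,A_2)$ if $\bigcap_{s\in M'}s^{-1}A_{\omega(s)}\ne\emptyset$ for all finite $M'\subseteq M$ and all $\omega:M'\to\{1,2\}$. A pair $(x_1,x_2)$ is an \emph{IN-pair} if any neighborhoods of $x_1$ and $x_2$ have arbitrarily large finite independence sets. We use the following facts; see \cite[Propositions 5.4 and 6.4]{KL07} and \cite{GM06}.

\begin{proposition}\label{P-basic}
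The following hold.
\begin{enumerate}
\item An action is null if and only if all its IN-pairs are diagonal. The set of IN-pairs is invariant, and factor maps send IN-pairs to IN-pairs.
\item An action is tame if and only if no pair of disjoint closed sets has an infinite independence set.
\item Nullness and tameness pass to subactions, factors and countable products.
\item For a tame action, each element of the enveloping semigroup is the pointwise limit of a sequence in $\Gamma$.
\end{enumerate}
\end{proposition}

Subsets and right translates of independence sets are independence sets. Hence an action is null as soon as its restriction to a finite-index subgroup is null.

Let $S$ and $\Omega$ be sets. We call $u:S\times\Omega\to\Rb$ \emph{flat} if for every $\eps>0$ there is a $C$ with the following property. For each finite $M\subseteq S$ with $k=|M|\ge2$, one can partition $\Omega$ into at most $\exp(C\log^2k)$ \emph{cells}, and for each cell partition $M$ into at most $C$ \emph{blocks}, so that
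\[
|u(s,w)-u(s',w)-u(s,w')+u(s',w')|\le\eps
\]
whenever $w,w'$ lie in one cell and $s,s'$ lie in one of its blocks. On the product of such a block and cell, $u$ is within $\eps$ of a function of the form $p(s)+q(w)$. Flatness is preserved by composition with maps $S'\to S$ and $\Omega'\to\Omega$.

\begin{lemma}\label{L-max}
Linear combinations and maxima of finitely many flat functions are flat.
\end{lemma}

\begin{proof}
For linear combinations, take common refinements. For $\max(u,u')$, start with a common refinement, so that $u-u'$ is within $2\eps$ of some $p(s)+q(w)$ on each product $B\times Q$ of a block and its cell. The set $\{s\in B:p(s)+q(w)\ge0\}$ takes at most $k+1$ values as $w$ varies. Subdivide $Q$ according to these sets, and cut each block in two accordingly. On each new product, $\max(u,u')$ is uniformly within $2\eps$ of one of $u,u'$.
\end{proof}

We call a Lipschitz function $F:\Rb^m\to\Rb$ \emph{thin} if for every $\eps>0$ there is a $C$ such that, for all $k$ and $p_1,\dots,p_k\in\Rb^m$, the set $\{(F(p_i+q))_{i\le k}:q\in\Rb^m\}$ is covered by $Ck^2$ sets of $\ell^\infty$-diameter at most $\eps$. A Lipschitz function on $\Rb$ is thin if it is periodic, or bounded and monotone.

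\begin{lemma}\label{L-null}
Let $\Gamma\act X$, let $\{x_w:w\in\Omega\}$ be dense in $X$, and let $f:X\to\Rb$ be continuous. Suppose that $f(sx_w)=F(u_1(s,w),\dots,u_m(s,w))$, where $F$ is thin and the $u_j$ are flat on $\Gamma\times\Omega$. Then $f(x_1)=f(x_2)$ for every IN-pair $(x_1,x_2)$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and sets $M\subseteq\Gamma$ of arbitrarily large size $k$ for which $2^k$ of the vectors $(f(sx_w))_{s\in M}$ are pairwise more than $3\eps$ apart. Choose common cells and blocks for the $u_j$ such that, on each product of a block and its cell, $f(sx_w)$ is within $\eps$ of a function $F(p(s)+q(w))$. By thinness, all the vectors lie in $\exp(C\log^2k)(Ck^2)^C$ sets of diameter at most $3\eps$, with $C$ independent of $k$. This is impossible for large $k$.
\end{proof}

\section{McMahon's construction over a cocycle}\label{S-construction}

We use McMahon's construction in the form of a graph closure, as in the semicocycle extensions of \cite{FK}. Let $Z$ be a compact group with Haar probability measure $\mu_Z$, and let $\kappa:\Gamma\times Y\to Z$ be a continuous cocycle. Assume that the action $s(y,z)=(sy,\kappa(s,y)z)$ on $X=Y\times Z$ is minimal. Let $I\subseteq Z$ be closed with $\mu_Z(I)=0$, and let $f:X\to[0,1]$ be continuous at every point outside $Y\times I$.

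The invariant set $X_0=X\setminus\Gamma(Y\times I)$ has full measure for each $\delta_y\times\mu_Z$. Let $X_f$ be the closure of
\[
\{(x,(f(sx))_{s\in\Gamma}):x\in X_0\}
\]
in $X\times[0,1]^\Gamma$, with the action $t(x,(\xi_s)_s)=(tx,(\xi_{st})_s)$. Let $\pi:X_f\to Y$ be the projection, and put $\tilde f(x,\xi)=\xi_e$. Then $\tilde f(x,\xi)=f(x)$ whenever $f$ is continuous at $x$. The next lemma adapts the corresponding arguments in \cite{LR}.

\begin{lemma}\label{L-McMahon}
The action on $X_f$ is minimal, and $\pi$ is point-distal with a unique RIM. Moreover, $\pi$ is not open if there are sequences $y_n,y_n'$ in $Y$ with a common limit such that
\begin{enumerate}
\item $f$ is continuous with value $1$ at some point of $\{y_n\}\times Z$;
\item $f$ is continuous with value $0$ at every point of $\{y'_n\}\times Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $X_0$ has a unique lift to $X_f$, and these lifts are dense. A nonempty closed invariant set projects onto $X$ and so contains them. Thus $X_f$ is minimal. Distinct points in a fiber of $X\to Y$ are never proximal, so each such lift witnesses point-distality.

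A minimal group extension has a unique RIM \cite[Corollary 3.7]{Glasner75b}. For $X\to Y$ it is $y\mapsto\delta_y\times\mu_Z$. Each of these measures is carried by $X_0$, and so has exactly one lift $\mu_y\in\sM(X_f)$. The map $y\mapsto\mu_y$ is therefore equivariant with closed graph, and it is the only RIM for $\pi$.

Finally, by compactness the image of the open set $\{\tilde f>1/2\}$ contains $\lim y_n$. It contains no $y_n'$, so it is not open.
\end{proof}

Both cases of Theorem~\ref{T-main} will follow from one criterion.

\begin{proposition}\label{P-criterion}
Let $\Gamma\act Y$ be null and minimal. Suppose that
\begin{enumerate}
\item $\beta:\Gamma\times Y\to\Rb$ is an unbounded continuous cocycle;
\item $\alpha:Y\to(-\infty,\infty]$ is continuous, and $\alpha^{-1}(\infty)$ is nonempty and nowhere dense;
\item for some nonempty invariant set $Y'\subseteq\{\alpha<\infty\}$, the functions $\beta(s,y)$ and $\alpha(sy)$ are flat on $\Gamma\times Y'$.
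\end{enumerate}
Then $Y$ has a null minimal extension which is point-distal, has a unique RIM, and is not open.
\end{proposition}

We need two lemmas. For $\tau>0$ let $Z_\tau=\varprojlim_n\Rb/2^n\tau\Zb$. This solenoid contains $\Rb$ as a dense subgroup.

\begin{lemma}\label{L-solenoid}
If $Y$ is minimal and $\beta$ is an unbounded continuous real cocycle, then for some $\tau\ge2$ the action $s(y,z)=(sy,z+\beta(s,y))$ on $Y\times Z_\tau$ is minimal.
\end{lemma}

\begin{proof}
Let $L$ be the set of $\lambda\in\Rb$ for which some $u\in C(Y,\Tb)$ satisfies $u(sy)=e^{i\lambda\beta(s,y)}u(y)$ for all $s,y$. We claim that $L$ is meager. If $(u_j)$ is dense in $C(Y,\Tb)$, then $L$ is covered by the closed sets
\[
L_j=\{\lambda:|u_j(sy)-e^{i\lambda\beta(s,y)}u_j(y)|\le1/2\text{ for all }s,y\}.
\]
Suppose that $L_j$ contains an interval of length $l>0$. Choose $\delta$ such that $u_j$ varies by at most $1/2$ between points at distance less than $\delta$. If $\dist(sy,y)<\delta$, then $|e^{i\lambda\beta(s,y)}-1|\le1$ throughout the interval, so $|\beta(s,y)|\le2\pi/l$. By minimality there is a finite $E\subseteq\Gamma$ such that for all $s,y$ some $t\in E$ has $\dist(tsy,y)<\delta$. Then $\beta(s,y)=\beta(ts,y)-\beta(t,sy)$ is bounded, a contradiction.

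By the Baire theorem we can choose $\tau\ge2$ so that $L$ contains no nonzero element of $(2\pi/\tau)\Zb[1/2]$, the dual group of $Z_\tau$. The fibers of a minimal subset $X'$ of $Y\times Z_\tau$ are cosets of the closed subgroup $\{z:X'+z=X'\}$. A character which is trivial on this subgroup is constant on these fibers, so it defines a function $u$ as above and belongs to $L$. Hence the subgroup is $Z_\tau$.
\end{proof}

Put $\chi(t)=\max(0,1-|t|)$ and $\psi_n(\theta)=\chi(\dist(\theta,2^n\tau\Zb))$ for $n\ge1$. If $\psi_n(\theta)>0$, then $\psi_m(\theta)=\psi_n(\theta)$ for all $m\le n$.

\begin{lemma}\label{L-thin}
If $a_1\ge10$ and $a_{n+1}\ge9a_n$, then $F(a,\theta)=\sum_n\chi(a-a_n)\psi_n(\theta)$ is thin.
\end{lemma}

\begin{proof}
The summands have disjoint supports, and $F$ is $1$-Lipschitz in each variable. Let $p_i=(b_i,\theta_i)$ for $i\le k$. Let $q=(b,\theta)$ be such that some $F(p_i+q)$ is nonzero. Take the largest $n$ for which the $n$-th summand is nonzero at some $p_j+q$. Write $b_j+b=a_n+x$ and $\theta_j+\theta\equiv x'\pmod{2^n\tau}$ with $|x|,|x'|<1$. Then, for every $i$,
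\[
F(p_i+q)=\sum_{m\le n}\chi(b_i-b_j+a_n-a_m+x)\,\psi_m(\theta_i-\theta_j+x').
\]
At the cost of an error $\eps/2$, we may take $x,x'$ from a finite grid depending only on $\eps$.

Fix $i,j,x,x'$ and let $n$ vary. For $m<n$ we have $a_n-a_m\in[8a_n/9,a_n]$, and these intervals are more than $2$ apart. So the terms with $m<n$ all vanish, except for at most one $n$. The term with $m=n$ changes its value at most once. Hence, for fixed $j,x,x'$, the vector of right-hand sides takes at most $3k+1$ values. This gives $O(k^2)$ vectors in total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-criterion}]
Take $Z=Z_\tau$ from Lemma~\ref{L-solenoid}. By (2) there is a convergent sequence $y_1,y_1',y_2,y_2',\dots$ on which $\alpha$ is finite, at least $10$, and at least triples at each step. Put $a_n=\alpha(y_n)$. Regard $\psi_n$ as a function on $Z$, and set
\[
f(y,z)=\sum_n\chi(\alpha(y)-a_n)\psi_n(z),\qquad\chi(\infty)=0.
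\]
The supports of the $\psi_n$ decrease to a closed set $I$ of Haar measure zero. The sum is locally finite where $z\notin I$, and also where $\alpha(y)<\infty$. Thus all parts of Lemma~\ref{L-McMahon} apply.

It remains to prove nullness. The points of $Y'\times\Rb$ have unique lifts to $X_f$, and these form a dense set. The functions $\alpha(sy)$ and $\theta+\beta(s,y)$ are flat on $\Gamma\times(Y'\times\Rb)$. So Lemma~\ref{L-null} applies to the real and imaginary parts of the characters of $Z$ and, by Lemma~\ref{L-thin}, to $\tilde f$. As $Y$ is null, the two points of an IN-pair agree in $Y$, in $Z$, and under all translates of $\tilde f$. Hence they are equal.
\end{proof}

\section{Residually finite groups}\label{S-RF}

Theorem~\ref{T-RF} needs only Lemma~\ref{L-McMahon}.

\begin{proof}[Proof of Theorem~\ref{T-RF}]
Embed $\Gamma$ densely in a compact metrizable group $Z$, and let $Y$ be a nontrivial tame boundary. The product of a boundary with a minimal action having an invariant probability measure is minimal \cite[Theorem 6.1]{Glasner75a}. So $Y\times Z$ is minimal.

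The enveloping semigroup of a proximal action contains a constant map. By Proposition~\ref{P-basic}(4) there are $g_n\in\Gamma$ and $y_\infty\in Y$ with $g_ny\to y_\infty$ for every $y$. Choose a continuous $\varphi:Y\to[0,1]$ which attains $1$ and whose support $K$ misses a closed neighborhood $V$ of $y_\infty$. Each point lies in only finitely many of the sets $K_n=g_n^{-1}K$. The closed sets $\bigcap_{n\ge N}g_n^{-1}V$ cover $Y$, so the union $U$ of their interiors is dense. Each point of $U$ has a neighborhood meeting only finitely many $K_n$.

Choose $y_n$ with $\varphi(g_ny_n)=1$. We may assume that $y_n\to y_*$. Inductively choose $n_j>n_{j-1}$ such that $K_{n_j}$ misses $y_*,y_1',\dots,y'_{j-1}$, and then $y_j'\in U\setminus\bigcup_{i\le j}K_{n_i}$ within $1/j$ of $y_*$. After passing to the subsequence $(n_j)$, each $y_j'$ has a neighborhood missing every $K_n$.

Choose continuous $\zeta_n:Z\to[0,1]$ attaining $1$, with pairwise disjoint supports which avoid $e$ and converge to $\{e\}$. Lemma~\ref{L-McMahon} applies to
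\[
f(y,z)=\sum_n\varphi(g_ny)\zeta_n(z)
\]
with $I=\{e\}$. It gives all the required properties except tameness.

Let $s_i\in\Gamma$ be distinct. Passing to a subsequence, assume that $s_i$ converges pointwise on $Y$ and tends to $z_0^{-1}$ in $Z$. We have $f(y,s_iz_0)=c_i\varphi(g_{m_i}y)$ for some $c_i\in[0,1]$ and $m_i$ independent of $y$. We may also assume that $c_i$ converges and that $g_{m_i}s_i$ converges pointwise on $Y$. Let $\tilde x\in X_f$ lie over $(y,z)$. Since $s_iz=e$ for at most one $i$, eventually $\tilde f(s_i\tilde x)=f(s_iy,s_iz)$. This converges by the continuity of $f$ if $z\ne z_0$, and by our choices if $z=z_0$. Applying the same argument to $(ts_i)$ for each $t\in\Gamma$ and diagonalizing, we get a subsequence converging pointwise on $X_f$.

For the last assertion, note that the base in Problem~\ref{P-open} is always a tame boundary, and that a map onto a point is open.
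\end{proof}

\section{Linear groups}\label{S-linear}

Let $K$ be a countable algebraically closed field. By an \emph{absolute value} on $K$ we mean one which is ultrametric or comes from an embedding $K\subseteq\Cb$. The completion need not be locally compact, so we compactify projective space by seminorms, in the manner of Berkovich \cite{Berkovich}.

Let $V$ be a $K$-vector space of dimension $d$, and fix a basis $e_1,\dots,e_d$ of $V^*$. For $v\ne0$ put $p_v(\ell)=|\ell(v)|/\max_j|e_j(v)|$. Let $P$ be the closure of the set of all $p_v$ in $\Rb^{V^*}$. It is compact and metrizable, and consists of nonzero seminorms on $V^*$. In the ultrametric case they are ultrametric. In the complex case they have the form $p_v$ with $v\in V\otimes_K\Cb$. The group $\GL(V)$ acts on $P$ by
\[
(sp)(\ell)=p(\ell\circ s)/N(s,p),\qquad N(s,p)=\max_jp(e_j\circ s),
\]
and $\log N$ is a continuous cocycle. Let $P'$ be the set of norms in $P$.

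\begin{lemma}\label{L-linear-flat}
The function $\log p(\ell)$ is flat on $(V^*\setminus\{0\})\times P'$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_k$ be nonzero, and fix a determinant on their span. Given $p\in P'$, choose a basis $(\ell_j)_{j\in J}$ of the span which maximizes $|\det(\ell_j)_{j\in J}|/\prod_{j\in J}p(\ell_j)$. Write $\ell_i=\sum_{j\in J}c_{ij}\ell_j$. Exchanging $\ell_j$ for $\ell_i$ shows that
\begin{equation}\label{E-exchange}
|c_{ij}|p(\ell_j)\le p(\ell_i).
\end{equation}
Let $j(i)$ be the least $j$ maximizing the left side.

Record $J$ and, for all $j,j'\in J$, the position of $p(\ell_{j'})/p(\ell_j)$ relative to the numbers $|c_{ij}/c_{ij'}|$ with $c_{ij'}\ne0$. There are polynomially many records in $k$, and a record determines the map $i\mapsto j(i)$. Use the records as cells and the fibers of this map as blocks. In the ultrametric case \eqref{E-exchange} gives
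\[
\log p(\ell_i)=\log|c_{ij}|+\log p(\ell_j)\qquad(j=j(i)),
\]
and we are done.

In the complex case, with $p=p_v$, the right side has the additional term $\log|\sum_{j'}z_{ij'}|$, where $z_{ij'}=c_{ij'}\ell_{j'}(v)/(c_{ij}\ell_j(v))$. Here $|z_{ij'}|\le1$, and $|\sum_{j'}z_{ij'}|\ge1$ by \eqref{E-exchange}. Fix an integer $m$. Record also the argument of each $\ell_{j'}(v)/\ell_j(v)$ to within $1/m$, and the position of its modulus relative to the numbers $(l/m)|c_{ij}/c_{ij'}|$, $1\le l\le m$. The number of records is still polynomial in $k$. On a cell each $z_{ij'}$ varies by at most $2/m$, so the additional term varies by at most $2d/m$.
\end{proof}

A linear map is \emph{proximal} if it has a simple eigenvalue whose absolute value exceeds that of all the others. The first half of the next proof follows Furstenberg's classical argument for projective actions.

\begin{lemma}\label{L-linear-boundary}
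Let $\Lambda$ be a Zariski dense subgroup of a connected algebraic group $G$ over $K$. Let $V$ be an irreducible $G$-module of dimension $d\ge2$, on which $g\in\Lambda$ is proximal for some absolute value. Then $\Lambda$ has a null boundary on which $g$ acts nontrivially and which satisfies the hypotheses of Proposition~\ref{P-criterion}.
\end{lemma}

\begin{proof}
Since $G$ is connected, no nonzero $\Lambda$-orbit in $V$ or $V^*$ lies in a finite union of proper subspaces. Let $\lambda$ be the top eigenvalue of $g$, with eigenvectors $v_0\in V$ and $\ell_0\in V^*$. Put $y_0=p_{v_0}$ and $H_\ell=\{p\in P:p(\ell)=0\}$. As $\lambda^{-n}g^n$ converges to the projection onto $Kv_0$ along $\ker\ell_0$, we have $g^np\to y_0$ for all $p\notin H_{\ell_0}$.

Choose $s_1,s_2,\ldots\in\Lambda$ such that any $d$ of the forms $\ell_0\circ s_i$ are linearly independent. Each $p$ vanishes on fewer than $d$ of them. So $(s_i\mu)(H_{\ell_0})\to0$ for every $\mu\in\sM(P)$, and the orbit closure of $\mu$ contains $\delta_{y_0}$. Hence $Y=\overline{\Lambda y_0}$ is a boundary.

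For $\ell\ne0$ the set $H_\ell\cap Y$ is nowhere dense in $Y$. Otherwise finitely many of its translates would cover $Y$, and $\Lambda v_0$ would lie in finitely many hyperplanes. So the invariant set $Y'=Y\cap P'$ is dense. By Lemmas~\ref{L-linear-flat} and \ref{L-max}, the functions $\log N(s,p)$ and $\log\,(sp)(\ell)$ are flat on $\Lambda\times Y'$. Lemma~\ref{L-null}, with $F(t)=\min(e^t,C)$ for a large $C$, applies to each function $p\mapsto p(\ell)$. Thus $Y$ is null.

Take $\ell_1\ne0$ with $\ell_1(v_0)=0$, and put
\[
\alpha(p)=-\log p(\ell_1),\qquad\beta(s,p)=\log N(s,p)-\tfrac1d\log|{\det}_Vs|.
\]
Then $\alpha(y_0)=\infty$ and $\beta(g^n,y_0)\to\infty$, so the hypotheses hold. Finally, $g$ moves each point of $Y'$, since such a point differs from $y_0$ and is attracted to it.
\end{proof}

The next lemma is a standard step in the proof of the Tits alternative \cite{Tits}.

\begin{lemma}\label{L-Tits}
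Let $G\subseteq\GL_n(K)$ be a connected algebraic group. Every nonamenable subgroup $H$ of $G$ contains an element which is proximal, for some absolute value, on an irreducible $G$-module of dimension at least $2$.
\end{lemma}

\begin{proof}
We may assume that $H$ is finitely generated. Let $V_i$ be the composition factors of the $G$-module $K^n$. The conjugation action of $H$ on $\bigoplus_i{\rm End}(V_i)$ has solvable kernel, so its image $H'$ is nonamenable. Suppose that all eigenvalues of elements of $H'$ are roots of unity. They have bounded degree over a finitely generated field, so only finitely many occur. By Burnside's theorem an irreducible linear group with finitely many traces is finite. So $H'$ is virtually unipotent, a contradiction.

Thus some $g\in H$ has two eigenvalues on some $V_i$ whose ratio is not a root of unity. The field generated by this ratio has an absolute value for which the ratio does not have modulus $1$ \cite[Lemma 4.1]{Tits}. Extend it to $K$. The image of $G$ in $\GL(V_i)$ is connected and reductive with scalar center. So $g$ acts as a scalar multiple of an element $h$ of its commutator subgroup, and $\det h=1$. Let $j$ be the number of eigenvalues of $h$ of maximal modulus, counted with multiplicity. Then $h$ is proximal on $\bigwedge^jV_i$, with top eigenvalue of modulus greater than $1$. The composition factor containing this eigenvalue is not one-dimensional, since $h$ is a product of commutators. On this factor $g$ is proximal.
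\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}(1)]
We may assume that $K$ is countable and algebraically closed. Let $G$ be the identity component of the Zariski closure of $\Gamma$. Then $\Lambda=\Gamma\cap G$ is normal of finite index in $\Gamma$, and Zariski dense in $G$. For each $g\in\Lambda$ to which Lemma~\ref{L-linear-boundary} applies, choose a boundary $Y_g$ as in that lemma. By Lemma~\ref{L-Tits}, every nonamenable subgroup of $\Gamma$ contains such a $g$.

Put $W=\prod_gY_g$, and let $\Gamma$ act by right translation on the space of $\Lambda$-equivariant maps $\Gamma\to W$. As a $\Lambda$-space this is a finite product of copies of $W$ twisted by automorphisms. It is therefore null, and strongly proximal because that property passes to products \cite[Chapter III]{Glasner76}. So it has a unique minimal $\Lambda$-subset $Y$, which is $\Gamma$-invariant by normality. Thus $Y$ is a null boundary of both $\Lambda$ and $\Gamma$, and it maps $\Lambda$-equivariantly onto each $Y_g$. Its kernel contains none of the elements $g$, so it is amenable and equals the amenable radical.

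Pull back $\alpha$, $\beta$ and $Y'$ from one $Y_g$ to $Y$. Under a factor map of minimal actions, closed nowhere dense sets have nowhere dense preimages. So Proposition~\ref{P-criterion} gives an extension $\pi_0:X_1\to Y$ of $\Lambda$-actions with the required properties.

Let $\tilde X=\Gamma\times_\Lambda X_1$ be the induced action, with $\pi[t,x]=t\pi_0(x)$. It is a finite disjoint union of open translates of $X_1$. Hence it is minimal and null, and $\pi$ is point-distal and not open. Averaging the translates of the RIM of $\pi_0$ gives a RIM for $\pi$. For any RIM of $\pi$, the mass of a translate of $X_1$ is a continuous $\Lambda$-invariant function on $Y$. So it is constant, and by equivariance it equals $1/[\Gamma:\Lambda]$. Uniqueness for $\pi$ now follows from uniqueness for $\pi_0$.
\end{proof}

\section{Convergence groups}\label{S-conv}

An action of $\Gamma$ on a compact space is a \emph{convergence action} if every sequence of distinct elements has a subsequence converging to a constant, locally uniformly off a single point. It is \emph{nonelementary} if its limit set $Y$ has more than two points. Then $Y$ is infinite and minimal, the kernel of $\Gamma\act Y$ is finite, and some $g\in\Gamma$ has distinct fixed points $y_\pm$ with $g^{\pm n}\to y_\pm$ off $y_\mp$ \cite{Tukia}. Every measure on $Y$ has translates with arbitrarily small mass at $y_-$, so $Y$ is a boundary. Its kernel, being finite, is the amenable radical. It is null by \cite[Theorem 12.2]{KL07}.

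It remains to construct $\alpha$ and $\beta$. They will play the roles of a Gromov product and a Busemann cocycle. For hyperbolic groups, continuous versions of these were constructed by Mineyev \cite{Mineyev}. In general we obtain them from a smoothed count of annuli, in the spirit of Bowditch \cite{Bowditch}.

The set $\oY=\Gamma\sqcup Y$ has a compact metrizable topology, extending that of $Y$, in which the points of $\Gamma$ are isolated and the natural action is a convergence action \cite[Proposition 2.3]{BCZZ}. In it $g^{\pm n}\to y_\pm$. Fix a metric $d$ on $\oY$. Put $d_\gamma(p,q)=d(\gamma p,\gamma q)$, write $\diam_\gamma$ for the corresponding diameter, and set
\[
S_\gamma(r)=\{z\in\oY:d_\gamma(z,e)\ge r\}.
\]
Call $\gamma,\gamma'$ \emph{$\eta$-remote} if $\oY=A\cup B$ with $\diam_\gamma A<\eta$ and $\diam_{\gamma'}B<\eta$. We call $(A,B)$ a \emph{decomposition} for $(\gamma,\gamma')$. Remoteness depends only on $\gamma'\gamma^{-1}$. By the convergence property there is an $m=m(\eta)$ such that each $\gamma$ is $\eta$-remote from all but at most $m$ elements. This has the following consequences.

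\begin{enumerate}
\item[(C1)] $\Gamma$ can be partitioned into $m+1$ \emph{classes}, in each of which distinct elements are $\eta$-remote. This follows by greedy coloring.
\item[(C2)] Three given points are pairwise at $d_\gamma$-distance at least $\eta$ for at most $m$ elements $\gamma$. Indeed, no two such elements have a decomposition.
\item[(C3)] For small $\eta$, a decomposition for $(\gamma,\gamma')$ has $\gamma^{-1}\in B$ and $\gamma'^{-1}\in A$. Indeed, $\gamma^{-1}\in A$ would force $\gamma A=\{e\}$ and $Y\subseteq B$, whereas $\diam_{\gamma'}Y=\diam Y$.
\item[(C4)] As $\gamma\to\infty$, we have $d_\gamma(t,e)\to0$ for each $t\in\Gamma$ and $\diam S_\gamma(r)\to0$ for each $r>0$. Indeed, as in (C3), for small $\eta$ a decomposition for $(e,\gamma)$ has $e,t\in B$, and so $S_\gamma(r)\subseteq A$.
\end{enumerate}

The next lemma supplies a substitute for H\"older functions. Like Gerasimov's construction of Floyd maps \cite{Gerasimov}, it uses Frink's metrization lemma.

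\begin{lemma}\label{L-Dini}
For each $r>0$ there is a continuous pseudometric $\rho$ on $\oY$, with $\rho\ge1$ wherever $d\ge r$, which has the following property. For every $\eps>0$ there is a $\delta>0$ such that for all $p,p',q\in\oY$,
\[
\sum_{\gamma:\ d_\gamma(p,q)\ge4r,\ d_\gamma(p,p')<\delta}\rho(\gamma p,\gamma p')\le\eps.
\]
\end{lemma}

\begin{proof}
Fix $\eta\le r/4$ satisfying (C3), and let $m=m(\eta)$. A \emph{chain} is a sequence of distinct elements $\gamma_1,\dots,\gamma_n$ with $S_{\gamma_{i+1}}(r/2)\subseteq S_{\gamma_i}(r)$. Let $R_n$ be the union of the diagonal and the sets $S_{\gamma_n}(r)\times S_{\gamma_n}(r)$ over all chains of length $n$. These relations decrease. By (C4) they are closed, and $R_{n_1}\subseteq\{d<r\}$ for some $n_1$.

We claim that $R_{n+m+1}\circ R_{n+m+1}\subseteq R_n$. Let $(p,p')$ and $(p',p'')$ come from chains $(\gamma_i)$ and $(\gamma'_j)$ of length $n+m+1$. Some pair $(\gamma_i,\gamma_j')$ with $i,j>n$ has a decomposition $(A,B)$. By symmetry assume that $e\in B$. Then $p',p''\in S_{\gamma'_j}(r)\subseteq A$, so $d_{\gamma_i}(p',p'')<\eta$. Hence $p,p''\in S_{\gamma_i}(r/2)\subseteq S_{\gamma_n}(r)$, as claimed.

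Put $n_{j+1}=n_j+2(m+1)$, $U_0=\oY\times\oY$ and $U_1=\{d<r\}$. By the claim and compactness, we can inductively choose open symmetric sets $U_j\supseteq R_{n_j}$ with $U_{j+1}\circ U_{j+1}\circ U_{j+1}\subseteq U_j$. The metrization lemma \cite[Lemma 6.12]{Kelley} gives a pseudometric $\rho$ with
\[
U_j\subseteq\{\rho<2^{2-j}\}\subseteq U_{j-1}\qquad(j\ge1).
\]
It is continuous, and it is at least $1$ off $U_1$.

Let $\cG=\{\gamma:d_\gamma(p,q)\ge4r,\ d_\gamma(p,p')<r\}$. We show that $(\gamma p,\gamma p')\in R_n$ for all but at most $(m+1)n$ elements of $\cG$. Work in the intersection of $\cG$ with one class. Fix a decomposition $(A,B)$ for each pair $(\gamma,\gamma')$ of distinct elements, using $(B,A)$ for the reversed pair. Neither set contains both $p$ and $q$. Write $\gamma<\gamma'$ if $p\in A$ and $q\in B$. By (C3) this implies
\[
d_\gamma(\gamma'^{-1},p)<\eta,\qquad d_{\gamma'}(\gamma^{-1},q)<\eta.
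\]
If $\gamma<\gamma'<\gamma''$, then $d_{\gamma'}(\gamma''^{-1},p)<\eta$, so $\gamma''^{-1}\notin B$. Thus $d_\gamma(\gamma''^{-1},p)<\eta$, which excludes $\gamma''<\gamma$. So $<$ is a linear order.

Suppose that $\gamma<\gamma_1<\dots<\gamma_n$. If $d_{\gamma_{i+1}}(z,\gamma^{-1})\ge r/2$, then $d_{\gamma_{i+1}}(z,q)\ge\eta$. Hence $d_{\gamma_i}(z,p)<\eta$, and so $d_{\gamma_i}(z,\gamma^{-1})\ge r$. This says that $(\gamma_i\gamma^{-1})_i$ is a chain. Also $\gamma p,\gamma p'\in S_{\gamma_n\gamma^{-1}}(r)$. Therefore $(\gamma p,\gamma p')\in R_n$, with at most $n$ exceptions in each class.

For $\delta\le r$ and any $J\ge1$, the sum in the lemma is thus at most
\[
(m+1)n_J\sup\{\rho(z,z'):d(z,z')<\delta\}+\sum_{j\ge J}(m+1)n_{j+1}2^{2-j}.
\]
Choose $J$ large and then $\delta$ small.
\end{proof}

Flatness will come from the following covering property.

\begin{lemma}\label{L-cells}
For each $\delta>0$ there is a $C$ with the following property. For every finite $P\subseteq\oY$ with $k=|P|\ge2$, one can partition $\oY$ into at most $\exp(C\log^2k)$ cells, and for each cell partition $P$ into at most $C$ blocks, so that
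\[
\min(d_\gamma(p,p'),d_\gamma(q,q'))<\delta\quad\text{for all }\gamma\in\Gamma
\]
whenever $q,q'$ lie in one cell and $p,p'$ lie in one of its blocks.
\end{lemma}

\begin{proof}
Let $\eta=\delta/10$ and $m=m(\eta)$. We only consider $\gamma$ with $\diam_\gamma P\ge\delta$. Call $\gamma$ \emph{branching} if three points of $P$ are pairwise at $d_\gamma$-distance at least $\eta$. By (C2) there are at most $mk^3$ such elements. For any other $\gamma$, the set $P$ splits uniquely into two parts of $d_\gamma$-diameter less than $2\eta$, at distance more than $8\eta$. We call this partition the \emph{split} of $\gamma$.

Suppose that $\gamma,\gamma'$ have splits and a decomposition $(A,B)$. Then $A$ misses a part $P_1$ of the first split, and $B$ misses a part $P_1'$ of the second. Denoting the other parts by $P_2,P_2'$, we get
\begin{equation}\label{E-split}
P_1\cap P_1'=\emptyset,\qquad P'_1\subseteq A\cap P_2,\qquad P_1\subseteq B\cap P_2'.
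\end{equation}
If the splits differ, then $(P_1,P_1')$ is the only pair of disjoint parts, so it depends only on the two splits. By \eqref{E-split}, among the splits arising from one class, the parts avoiding a fixed point of $P$ are pairwise nested or disjoint. Hence there are at most $2k(m+1)$ splits in all. Let $\cB$ consist of the branching elements and one representative for each split. Then $|\cB|=O(k^3)$.

Call a split \emph{undecided} for $q\in\oY$ if for each of its parts $P_i$ there is a $\gamma$ with this split such that $d_\gamma(q,P_i)\ge\eta$. We claim that at most $2m+1$ splits are undecided for $q$. Otherwise, having fixed two witnesses for each, we find two different undecided splits such that both witnesses of one are remote from both witnesses of the other. Label their parts as in \eqref{E-split}. Take the witnesses $\gamma,\gamma'$ with $d_\gamma(q,P_2)\ge\eta$ and $d_{\gamma'}(q,P_2')\ge\eta$. For a decomposition of this pair, \eqref{E-split} gives $q\notin A$ and $q\notin B$, a contradiction.

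Next we partition $\oY$ into $\exp(O(\log^2k))$ sets on which $d_\gamma<2\eta$ for all $\gamma\in\cB$. It suffices to treat the intersection $\cB'$ of $\cB$ with one class. For distinct $\gamma,\gamma'\in\cB'$, write $\gamma\to\gamma'$ if $\diam_\gamma S_{\gamma'}(\eta)<\eta$. At least one of $\gamma\to\gamma'$ and $\gamma'\to\gamma$ holds, according as $e\in B$ or $e\in A$. So in any nonempty subset of $\cB'$, some element receives arrows from at least half of the others. Given $q$, apply this repeatedly to $I_q=\{\gamma\in\cB':q\in S_\gamma(\eta)\}$. We obtain $D\subseteq I_q$ of size $O(\log k)$ such that each element of $I_q\setminus D$ has an arrow into $D$.

Fix a finite partition of $\oY$ into sets of diameter less than $\eta$. Record $D$ and, for each $\gamma\in D$, the member of this partition containing $\gamma q$. There are $\exp(O(\log^2k))$ records. Let $q,q'$ have the same record. If $\gamma$ lies in $D$ or has an arrow into $D$, then $d_\gamma(q,q')<\eta$. For the remaining $\gamma\in\cB'$, neither point lies in $S_\gamma(\eta)$, so $d_\gamma(q,q')<2\eta$.

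Refine the resulting partition according to the set of undecided splits. This costs a polynomial factor and gives the cells. The blocks of a cell are the atoms generated by its undecided splits, so there are at most $2^{2m+1}$ of them.

Let $p,p',q,q'$ be as in the statement, with $d_\gamma(p,p')\ge\delta$. If $\gamma$ is branching, then $d_\gamma(q,q')<2\eta$. Otherwise its split separates $p$ from $p'$, so it is not undecided for $q$ or $q'$. Thus each of $q,q'$ is within $\eta$ of a fixed part, for all elements with this split. Using the representative in $\cB$, we see that it is the same part. Hence $d_\gamma(q,q')<4\eta<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}(2)]
Apply Lemma~\ref{L-Dini} with $r=d(y_-,y_+)/6$. Put
\[
\varphi(z)=\max(0,1-\rho(z,y_-)),\qquad\psi(z)=\max(0,1-\rho(z,y_+)).
\]
These functions are $1$-Lipschitz for $\rho$, and $\varphi(p)\psi(q)\ne0$ implies $d(p,q)\ge4r$. Define
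\[
c_\gamma(p,p';q,q')=(\varphi(\gamma p)-\varphi(\gamma p'))(\psi(\gamma q)-\psi(\gamma q')).
\]
If this is nonzero, then one of $p,p'$ is at $d_\gamma$-distance at least $4r$ from one of $q,q'$. So by Lemma~\ref{L-Dini}, for every $\eps>0$ there is a $\delta\in(0,r)$ such that for all $p,p',q,q'$,
\begin{equation}\label{E-small}
\sum_{\gamma:\ \min(d_\gamma(p,p'),d_\gamma(q,q'))<\delta}|c_\gamma(p,p';q,q')|\le\eps.
\end{equation}
Write $c=\sum_\gamma c_\gamma$ when the series converges absolutely.

Define
\[
\beta(s,y)=\sum_{\gamma\in\Gamma}(\varphi(\gamma s^{-1})-\varphi(\gamma))\psi(\gamma y).
\]
By (C4) and Lemma~\ref{L-Dini}, this converges absolutely and uniformly in $y$. Reindexing gives $\beta(st,y)=\beta(s,ty)+\beta(t,y)$. The series for $\beta(g,y_+)$ telescopes along each coset $\gamma\langle g\rangle$. Since $\varphi\psi=0$, we get
\[
\beta(g,y_+)=\sum_{\gamma\in\Gamma/\langle g\rangle}\varphi(\gamma y_-)\psi(\gamma y_+)\ge1.
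\]
So $\beta(g^n,y_+)\ge n$, and $\beta$ is unbounded.

Put $\alpha(y)=-c(y_-,e;y,e)$ for $y\in Y\setminus\{y_-\}$, and $\alpha(y_-)=\infty$. By (C4), only finitely many $S_\gamma(\delta)$ contain $y_-$ and meet a given compact subset of $Y\setminus\{y_-\}$. So by \eqref{E-small} the series converges absolutely and locally uniformly off $y_-$.

To prove continuity at $y_-$, suppose that $c_\gamma(y_-,e;y,e)>0$. Its two factors cannot both be negative, because $\varphi\psi=0$. So both are positive, and $d_\gamma(y_-,y)\ge4r$. By \eqref{E-small} with $\eps=1$ and (C2), the positive terms have sum at most $1+m(\delta)$, uniformly in $y$. On the other hand, each term is continuous in $y$, and $c_{g^n}(y_-,e;y_-,e)\to-1$. Hence $\alpha(y)\to\infty$ as $y\to y_-$.

Let $Y'=Y\setminus\Gamma y_-$, which is nonempty since $Y$ is perfect. Put $u(s,y)=\beta(s,y)-\alpha(sy)$. For $y,y'\in Y'$, the invariance and additivity of $c$ give
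\begin{align*}
\beta(s,y)-\beta(s,y')&=c(s^{-1},e;y,y'),\\
u(s,y)-u(s,y')&=c(s^{-1}y_-,e;y,y').
\end{align*}
The four-term differences in the definition of flatness are therefore
\[
c(s^{-1},s'^{-1};y,y')\quad\text{and}\quad c(s^{-1}y_-,s'^{-1}y_-;y,y').
\]
By Lemma~\ref{L-cells} and \eqref{E-small}, $\beta$ and $u$ are flat on $\Gamma\times Y'$, and so is their difference $\alpha(sy)$. Proposition~\ref{P-criterion} completes the proof.
\end{proof}

\section{Groups without counterexamples}\label{S-sharp}

The use of a Bernoulli shift in the next lemma is inspired by Monod's work on the bounded cohomology of wreath products \cite{Monod}.

\begin{lemma}\label{L-mixing}
Let $\Gamma\act X$ be tame, let $t\in\Gamma$, and let $A\subseteq\Gamma$ be finite and nonempty. Suppose that for every $n$ and every $\omega\in A^{\{-n,\dots,n\}}$ the group
\[
C_\omega=\langle t^i\omega_it^{-i}:|i|\le n\rangle
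\]
preserves a probability measure on $X$. Then so does $\langle t,A\rangle$. In particular, this holds if the subgroups $t^i\langle A\rangle t^{-i}$, $i\in\Zb$, commute with each other.
\end{lemma}

\begin{proof}
Give $\Omega=A^\Zb$ the uniform product measure and the shift $(\sigma\omega)_i=\omega_{i+1}$. Consider the measurable maps $\mu:\Omega\to\sM(X)$, modulo null sets, such that $\mu(\omega)$ is almost surely invariant under all $t^i\omega_it^{-i}$. They form a weak$^*$ compact convex subset of $L^1(\Omega,C(X))^*$. It is nonempty by compactness, because any finitely many of the conditions are met by a map which is constant on cylinders. The continuous affine map $\mu\mapsto t(\mu\circ\sigma)$ preserves this set, and so has a fixed point $\mu$.

For $f\in C(X)$ put $F(\omega)=\int f\,d\mu(\omega)$. Then
\[
F(\sigma^n\omega)=\int f(t^{-n}x)\,d\mu(\omega)(x).
\]
By tameness and dominated convergence, a subsequence of $F\circ\sigma^n$ converges in $L^2(\Omega)$. By mixing its limit is the constant $\int F$. Since $\|F\circ\sigma^n-\int F\|_2$ does not depend on $n$, the function $F$ is constant. Thus $\mu$ is almost surely equal to one measure, which is invariant under $t$ and $A$. In the last assertion the groups $C_\omega$ are abelian.
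\end{proof}

The next lemma is a form of the known fact that invariant measures of tame actions have discrete spectrum \cite{Huang,KL07}.

\begin{lemma}\label{L-fixed}
Suppose that $H$ has no nontrivial finite-dimensional unitary representation. If a tame action of $H$ has an invariant probability measure $\mu$, then it has a fixed point.
\end{lemma}

\begin{proof}
By dominated convergence, continuous functions have precompact orbits in $L^2(\mu)$. So $L^2(\mu)$ is a sum of finite-dimensional representations. It is therefore trivial, and $H$ fixes the support of $\mu$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sharp}(1)]
Let $a,b,t$ be the usual generators of $F_2\wr\Zb$. By Lemma~\ref{L-mixing}, every tame action of this group has an invariant probability measure. So every tame boundary is trivial.

For the second group we use a diagonal product, as in B.~H.~Neumann's classical construction. Let $N_n$ be decreasing finite-index normal subgroups of $F_2$ with trivial intersection, and put $W_n=(F_2/N_n)\wr(\Zb/n\Zb)$. Let $\Gamma\subseteq\prod_nW_n$ be generated by the diagonal images of $a,b,t$. It is residually finite. A word is trivial in $F_2\wr\Zb$ exactly when it is trivial in $W_n$ for all large $n$. So $\Gamma$ maps onto $F_2\wr\Zb$ with locally finite kernel $\Gamma\cap\bigoplus_nW_n$. This kernel is amenable, so it acts trivially on every boundary.
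\end{proof}

We recall some standard facts about Thompson's groups \cite{CFP}. The action $T\act S^1$ is an effective boundary with the following gluing property. If $c_1,\dots,c_n\in S^1$ are distinct, and $h_1,\dots,h_n\in T$ are such that the points $h_ic_i$ are distinct and in the same cyclic order, then some $h\in T$ agrees with $h_i$ near $c_i$ for every $i$.

Let $T_c$ be the group of elements which are the identity near $c$. It is an increasing union of copies of the simple group $[F,F]$. Both $T$ and $T_c$ are simple and contain Thompson's group $F$, which is finitely generated and not residually finite. By Malcev's theorem, they have no nontrivial finite-dimensional representations.

\begin{proof}[Proof of Theorem~\ref{T-sharp}(2)]
The circle action is null, since $k$ arcs cut the circle into $O(k)$ pieces. Let $T\act X$ be tame, minimal and nontrivial. We first construct a factor map to the circle; compare \cite[Corollary 4.14]{LBMB}.

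A finitely generated subgroup of $T_c$ is supported in a proper closed arc $J$, and there is a $t\in T$ for which the arcs $t^iJ$ are pairwise disjoint. By Lemma~\ref{L-mixing} and compactness, $T_c$ preserves a measure on $X$. By Lemma~\ref{L-fixed} it fixes a point. So
\[
R=\{(x,c)\in X\times S^1:T_c\text{ fixes }x\}
\]
is nonempty. It is closed and invariant, and hence projects onto $X$.

If $c\ne c'$, then $T_c$ and $T_{c'}$ generate $T$. Indeed, given $s\in T$, multiply it on the left by an element of $T_c$ to arrange $sc\ne c'$. Gluing then gives $h\in T_{c'}$ with $h^{-1}s\in T_c$. Since $T$ has no fixed point in $X$, it follows that $R$ is the graph of a factor map $\pi:X\to S^1$. By construction, $sx$ depends only on $x$ and the germ of $s$ at $\pi(x)$.

Suppose that no fiber of $\pi$ is a singleton. By the Baire theorem there are open sets $A_1,A_2\subseteq X$ with disjoint closures such that $\pi(A_1)\cap\pi(A_2)$ contains an open arc $J$. Let $O_1,\dots,O_n\subseteq X$ be nonempty and open. Their images are infinite by minimality, so we can choose $x_{ij}\in O_i$, $j=1,2$, with all $\pi(x_{ij})$ distinct. Choose disjoint open arcs $J_{ij}\subseteq J$ in the same cyclic order. By minimality there are $h_{ij}\in T$ with $h_{ij}x_{ij}\in A_j\cap\pi^{-1}(J_{ij})$. Gluing their germs gives $h\in T$ such that every $hO_i$ meets both $A_1$ and $A_2$. Iterating, we obtain an infinite independence set for $(A_1,A_2)$, contrary to tameness.

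So $\pi$ is almost one-to-one. The orbit closure of any measure on $X$ contains a measure carried by a singleton fiber, and hence $X$ is strongly proximal. If a factor map $X\to Y$ has a RIM, then the image of the RIM is a minimal subset of $\sM(X)$, so it consists of point masses. It is thus a continuous equivariant section, and by minimality $X\to Y$ is a homeomorphism.
\end{proof}

For part (3), let $E$ be the free group on $a,b,t$. For each $n$ and each $\omega\in\{a,b\}^{\{-n,\dots,n\}}$, define $C_\omega\subseteq E$ as in Lemma~\ref{L-mixing}. Let $G$ be the group obtained by amalgamating $E$ with all the groups $W_\omega=C_\omega\wr\Zb$, each along the copy of $C_\omega$ in coordinate $0$. By Lemma~\ref{L-mixing}, in a tame action of $G$ each $W_\omega$ preserves a probability measure. By the same lemma, so does $E$.

\begin{lemma}\label{L-embedded}
Let $h_j=ab^j$. The collection $\{\langle h_1\rangle,\langle h_2\rangle,\langle h_3\rangle\}$ is hyperbolically embedded in $G$, in the sense of \cite{DGO}.
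\end{lemma}

\begin{proof}
A \emph{corner} of a reduced word in $E$ is a place where a letter $a^{\pm1}$ is adjacent to a letter $b^{\pm1}$. Let $E_0$ be the set of elements without corners. It contains every $C_\omega$. Let $\Delta$ be the Cayley graph of $G$ with respect to $E_0\cup\bigcup_\omega W_\omega$, with metric $d$.

Call the left cosets of $E$ and of the $W_\omega$ \emph{pieces}. They are the vertices of the Bass--Serre tree, whose edges are the cosets of the $C_\omega$. Each edge coset spans a complete subgraph of $\Delta$, and meets every path between pieces on opposite sides of that edge. So an excursion of a path out of a piece can be replaced by at most one edge, and pieces are isometrically embedded. In particular, for $e\ne x\in E$ the distance $d(e,x)$ is one more than the number of corners of $x$. It also follows that, for $s\notin E$,
\begin{equation}\label{E-overlap}
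\diam\{x\in E:d(x,sE)\le R\}\le2R+1.
\end{equation}

Consider a geodesic between two vertices $x,y$. It passes in order through vertices $x_i$ of the successive edge cosets between a piece containing $x$ and a piece containing $y$. In each coset of $E$, we may take its interior vertices to be the corners of the corresponding segment in the Cayley tree of $E$. Any other path from $x$ to $y$ passes in order through vertices equal or adjacent to the $x_i$. Moreover, a path in $\Delta$ between two points of $E$ comes within distance $1$ of every vertex of the tree segment joining them, because $E_0$ is closed under taking subwords. So every vertex of our geodesic is within distance $2$ of every path from $x$ to $y$. By Manning's bottleneck criterion \cite[Theorem 4.6]{Manning}, $\Delta$ is quasi-isometric to a tree, and hence hyperbolic.

Let $h=h_j$. Since $d(e,h^n)=2n$ for $n\ge1$, the element $h$ is loxodromic. We check the WPD condition: for each integer $R\ge1$ and large $N$, only finitely many $s$ satisfy $d(e,s)\le R$ and $d(h^N,sh^N)\le R$. By \eqref{E-overlap} such an $s$ lies in $E$. Both $s$ and $s'=h^{-N}sh^N$ have fewer than $R$ corners. So in $h^Ns'h^{-N}$ at most $(R+1)(j+1)$ letters of $s'$ cancel at each end. If $s'$ had more than twice as many letters, then $s$ would begin with $h^{N-R-1}$, which has too many corners. Thus there are finitely many choices for $s'$.

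Suppose that $sh_i^ms^{-1}=h_j^n$ with $m,n\ne0$. Then all powers of $h_j^n$ lie within $d(e,s)$ of $sE$, so $s\in E$ by \eqref{E-overlap}. In the free group this forces $i=j$ and $s\in\langle h_j\rangle$. Thus the $h_j$ are pairwise noncommensurable loxodromic WPD elements, and their maximal elementary subgroups are the $\langle h_j\rangle$. Such a collection is hyperbolically embedded \cite[Theorem 6.8]{DGO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sharp}(3)]
We use the following case of \cite[Proposition 3.3]{MO}. Let $\{H_1,H_2,H_3\}$ be hyperbolically embedded in $G$ with respect to a relative generating set $S$, and let $H_1\cap H_2=\{e\}$. Then there are an integer $n$ and a finite set $\Phi\subseteq H_1\cup H_2$ with the following property. Impose any relations $xu_1v_1\cdots u_nv_n=e$ with $x\in S$, $u_i\in H_1\setminus\Phi$ and $v_i\in H_2\setminus\Phi$, where no letter $u_i$ or $v_i$ occurs twice in the relations, or together with its inverse. Then the quotient map is injective on $H_1\cup H_2\cup H_3$, and the image of $H_3$ is hyperbolically embedded.

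Take $H_j=\langle h_j\rangle$, and impose one relation for each $x\in S$, using distinct large positive powers of $h_1$ and $h_2$. The quotient $\overline G$ has a proper infinite hyperbolically embedded subgroup, so it is acylindrically hyperbolic \cite[Theorem 1.2]{Osin}. It is generated by the image of $E$. Therefore every tame action of $\overline G$ has an invariant probability measure.

Any two countable acylindrically hyperbolic groups have a common finitely generated acylindrically hyperbolic quotient \cite[Theorem 1.1]{MO}. Let $\Gamma$ be such a quotient of $\overline G$ and $T*T$. Every tame action of $\Gamma$ has an invariant probability measure, and $\Gamma$ has no nontrivial finite-dimensional unitary representation. By Lemma~\ref{L-fixed}, every tame minimal action of $\Gamma$ is trivial.
\end{proof}

\end{document}
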